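\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[total={6.5in,8.75in}, top=1.2in, left=0.9in, includefoot]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathbb F_2}
\newcommand{\cp}{\smallsmile}
\newcommand{\tx}{\tilde{x}}

\begin{document}

\title{A telescoping proof of the Cartan formula: the even prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Medina-Mardones lifted the mod $2$ Cartan formula to the cochain level by constructing explicit natural coboundaries for all algebras over the Barratt-Eccles operad. We derive such coboundaries from a single identity in the group algebra of $\Sigma_4$ and a telescoping sum. The proof uses no diagonal approximation, no equivariant chain homotopy, and no induction. One more cancellation proves his theorem for his own formula, without appeal to the Eilenberg-Zilber theorem.
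\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a space. The \textbf{Steenrod squares} on $H^*(X;\F)$ are related to the cup product by the \textbf{Cartan formula} \cite{Car50}
\begin{equation*}
Sq^n(xy) = \sum_{j+k=n} Sq^j(x)\, Sq^k(y).
\end{equation*}
Both the product and the squares are induced by the \textbf{cup-$i$ products} of \cite{Ste47}. In terms of these, the formula says that for cocycles $\alpha, \beta$ and $i \geq 0$ the cochain
\begin{equation} \label{eq: relation}
C_i(\alpha,\beta) = (\alpha \cp_0 \beta) \cp_i (\alpha \cp_0 \beta) \ + \sum_{j+k=i} (\alpha \cp_j \alpha) \cp_0 (\beta \cp_k \beta)
\end{equation}
is a coboundary. Explicit primitives of it are used in the study of topological phases of matter, see for example \cite{KT17}. Medina-Mardones \cite{MM20} constructed natural ones for every $i$ and every algebra over the Barratt-Eccles operad $\E$. The purpose of this paper is to give a simpler proof of his result.

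Let us recall the existing arguments. In \cite{MM20}, the two sides of the Cartan formula are encoded by two equivariant chain maps $\E(2) \to \E(4)$, one of them built from the Alexander-Whitney diagonal. They are connected by a sum $H_1 + H_2$ of two equivariant chain homotopies. The first comes from conjugation by the transposition $(23)$, and the second from the Shih homotopy of the Eilenberg-Zilber theorem. Later work provides general devices that can take the place of $H_1 + H_2$: the join homotopies of Brumfiel, Medina-Mardones, and Morgan \cite[\S 1.3]{BMM21}, and recursion along a contraction, as in \cite{BM23} and in the treatment of odd primes \cite{CM23}. With these one still constructs the two chain maps, produces an equivariant homotopy between them, and deduces a coboundary formula from it.

We write down the primitive and compute its boundary. Put $a = (12)$ and $b = (34)$, and allow the entries of the bar construction to lie in the group algebra $\F[\Sigma_4]$. Each side of the Cartan formula is then a single bar element. Up to conjugation by $(23)$, these are
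\begin{equation*}
[\,e+ab \,|\, \cdots \,|\, e+ab\,] \qquad \text{and} \qquad [\,a+b \,|\, \cdots \,|\, a+b\,].
\end{equation*}
No element of the group conjugates $e+ab$ to $a+b$, but we have
\begin{equation} \label{eq: key}
e + ab = b\,(a+b),
\end{equation}
and this is enough for the usual prism of a conjugation to connect the two directly. The primitive is a sum of $i+1$ bar elements. Each has two surviving faces, and the sum telescopes.

This is part (1) of Theorem \ref{thm: main}, whose whole proof consists of Lemmas \ref{lem: two sides} and \ref{lem: telescope} and identity \eqref{eq: key}. It provides explicit natural primitives in the full generality of \cite{MM20}. They are not the primitives defined there, so in part (2) we also prove the main theorem of \cite{MM20} as stated, for $H_1 + H_2$. We use no lemma of that paper, and we do not assume that Shih's formula defines a chain homotopy.

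From \cite{MM20} we take the setting, the conjugation by $(23)$, and the use of the symmetries of $\alpha \otimes \alpha \otimes \beta \otimes \beta$. Lemma \ref{lem: two sides} is a version in bar notation of a computation made there. The bar construction is due to Eilenberg and Mac Lane \cite{EM53}, and the prism of a conjugation is classical, see \cite[\S 1.3.3]{BMM21}. That $e+ab$ and $a+b$ play the same homological role is familiar from Carlson's rank varieties \cite{Car83}. What we believe to be new is the use of \eqref{eq: key} inside the prism, together with the resulting formula and the direct verification in Lemma \ref{lem: boundary of H2}.

\section{Conventions and preliminaries}

We work over $\F$, and differentials lower degree. Permutations are composed as functions, and $e$ denotes the identity.

\subsection{The Barratt-Eccles operad and its algebras}

We recall what we need from \cite[\S 1.1]{BF04}. The complex $\E(r)$ is spanned in degree $n$ by the simplices $(\sigma_0, \dots, \sigma_n)$ with vertices in $\Sigma_r$, a simplex with two equal consecutive vertices being $0$. The boundary is the sum of all ways to delete one vertex, and $\Sigma_r$ acts by left multiplication on all vertices.

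Only two cases of the composition $\E(2) \otimes \E(2) \otimes \E(2) \to \E(4)$ are used. Let $f \colon \Sigma_2 \to \Sigma_4$ be the homomorphism with $f(12) = (13)(24)$. Let $\sigma \times \rho \in \Sigma_4$ act by $\sigma \in \Sigma_2$ on the first two letters and by $\rho \in \Sigma_2$ on the last two. Then
\begin{align}
(\sigma_0, \dots, \sigma_n) \circ \big( (e), (e) \big) &= (f\sigma_0, \dots, f\sigma_n), \label{eq: outer} \\
(e) \circ \big( (\sigma_0, \dots, \sigma_j), (\rho_0, \dots, \rho_k) \big) &= \sum\, (\sigma_{j_0} \times \rho_{k_0}, \dots, \sigma_{j_{j+k}} \times \rho_{k_{j+k}}), \label{eq: inner}
\end{align}
where the sum is over the paths $(j_0,k_0), \dots, (j_{j+k},k_{j+k})$ from $(0,0)$ to $(j,k)$ with steps $(1,0)$ and $(0,1)$.

An \textbf{$\E$-algebra} is a chain complex $A$ with an operad morphism $\E \to \mathrm{End}(A)$. Thus each $x \in \E(r)$ acts as a linear map $A^{\otimes r} \to A$, composition in $\E$ corresponds to substitution of maps, and
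\begin{equation} \label{eq: algebra}
(\sigma x)(\omega) = x(\omega \sigma), \qquad (\partial x)(\omega) = \partial \big( x(\omega) \big) + x(\partial \omega)
\end{equation}
for $\omega \in A^{\otimes r}$. Here $(\alpha_1 \otimes \cdots \otimes \alpha_r)\sigma = \alpha_{\sigma(1)} \otimes \cdots \otimes \alpha_{\sigma(r)}$.

\subsection{Bar notation}

For $g_1, \dots, g_n \in \Sigma_4$ write
\begin{equation*}
[g_1 | \cdots | g_n] = (e,\ g_1,\ g_1g_2,\ \dots,\ g_1 \cdots g_n) \in \E(4).
\end{equation*}
The entries are the successive quotients $\sigma_{\ell-1}^{-1} \sigma_\ell$ of the vertices, and the empty bracket is $(e)$. We extend the bracket multilinearly to entries in $\F[\Sigma_4]$. A bracket with an entry $e$ vanishes, so adding $e$ to an entry changes nothing. We write $y^{(k)}$ for the string $y | \cdots | y$ of $k$ entries.

Let $\varepsilon \colon \F[\Sigma_4] \to \F$ be the sum of the coefficients. For $n \geq 1$ we have
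\begin{equation} \label{eq: bar}
\partial [y_1 | \cdots | y_n] = y_1 [y_2 | \cdots | y_n] \ +\ \sum_{\ell=1}^{n-1} [y_1 | \cdots | y_\ell\, y_{\ell+1} | \cdots | y_n] \ +\ \varepsilon(y_n) [y_1 | \cdots | y_{n-1}].
\end{equation}
Indeed, both sides are multilinear, and for group elements this is the definition of the boundary. We call the terms on the right the \textbf{first face}, the \textbf{inner faces}, and the \textbf{last face}.

We fix the permutations and group algebra elements
\begin{equation*}
a = (12), \quad b = (34), \quad \tau = (23), \qquad\quad
s = a + b, \quad t = e + ab, \quad u = e + (13)(24).
\end{equation*}
The group $K = \{e, a, b, ab\}$ is abelian. The elements $s$, $t$, and $u$ have square $0$ and lie in the kernel of $\varepsilon$. Since $\tau ab \tau = (13)(24)$, we have $u\tau = \tau t$ and $\tau u = t \tau$.

\section{Cartan coboundaries for $\E$-algebras}

Throughout this section $A$ is an $\E$-algebra, $\alpha$ and $\beta$ are arbitrary elements of $A$, and
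\begin{equation*}
\omega = \alpha \otimes \alpha \otimes \beta \otimes \beta.
\end{equation*}
Notice that $\omega h = \omega$ for all $h \in K$. In particular, $\omega t = 0$.

\subsection{Cup-$i$ products and Cartan coboundaries}

\begin{definition}
Let $\tx_i = \big( e, (12), e, \dots, (12)^i \big) \in \E(2)$. The \textbf{cup-$i$ product} of $A$ is $\alpha \cp_i \beta = \tx_i(\alpha \otimes \beta)$, and $C_i(\alpha,\beta)$ is defined by \eqref{eq: relation}. A chain $Z \in \E(4)$ of degree $i+1$ \textbf{defines a Cartan $i$-coboundary} if
\begin{equation} \label{eq: definition}
(\partial Z)(\omega) = C_i(\alpha, \beta)
\end{equation}
for all $A$, $\alpha$, and $\beta$.
\end{definition}

For such a chain, the operation $\zeta_i(\alpha,\beta) = Z(\omega)$ commutes with morphisms of $\E$-algebras. If $\alpha$ and $\beta$ are cycles then so is $\omega$, and \eqref{eq: algebra} gives
\begin{equation*}
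\partial \big( \zeta_i(\alpha,\beta) \big) = C_i(\alpha,\beta).
\end{equation*}
Since $\zeta_i$ is quadratic in each variable, we state the condition in terms of $Z$. The left side of \eqref{eq: definition} is what \cite{MM20} denotes by $(\partial \zeta_i)(\alpha \otimes \beta)$.

\begin{lemma} \label{lem: two sides}
For every $i \geq 0$ we have $C_i(\alpha,\beta) = \big( \tau [u^{(i)}] + [s^{(i)}] \big)(\omega)$.
\end{lemma}

\begin{proof}
By \eqref{eq: outer}, $[u^{(i)}] = \tx_i \circ (\tx_0, \tx_0)$. Its value on $\omega\tau = \alpha \otimes \beta \otimes \alpha \otimes \beta$ is the first term of \eqref{eq: relation}. By \eqref{eq: inner}, $\tx_0 \circ (\tx_j, \tx_k)$ is the sum of all brackets with $j$ entries $a$ and $k$ entries $b$. Therefore $[s^{(i)}] = \sum_{j+k=i} \tx_0 \circ (\tx_j, \tx_k)$, whose value on $\omega$ is the rest of \eqref{eq: relation}.
\end{proof}

\subsection{Statement of the main theorem}

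\begin{definition}
For $i \geq 0$ let
\begin{equation*}
Z_i = \tau \sum_{j+k=i} \big[\, u^{(j)} \,\big|\, \tau b^k \,\big|\, s^{(k)} \,\big].
\end{equation*}
\end{definition}

The next definition, which is that of \cite[\S 3.2]{MM20}, is needed only for part (2) of the theorem.

\begin{definition}
For $x = (\sigma_0, \dots, \sigma_i) \in \E(2)$ let
\begin{equation*}
H_1(x) = \sum_{j=0}^i \big( \tau f\sigma_0, \dots, \tau f\sigma_j,\ \sigma_j \times \sigma_j, \dots, \sigma_i \times \sigma_i \big)
\end{equation*}
and let $H_2(x)$ be given by Shih's formula
\begin{equation} \label{eq: Shih}
H_2(x) = \sum \big( \mathsf s_{v_p+m} \cdots \mathsf s_{v_1+m}\, \mathsf s_{m-1}\, \mathsf d_{i-p+1} \cdots \mathsf d_i\, x \big) \times \big( \mathsf s_{w_{q+1}+m} \cdots \mathsf s_{w_1+m}\, \mathsf d_m \cdots \mathsf d_{i-p-1}\, x \big).
\end{equation}
Here $\mathsf d_\ell$ deletes and $\mathsf s_\ell$ repeats the vertex in position $\ell$, and $\times$ is applied vertex by vertex before degenerate simplices are discarded. The sum is over all $p, q \geq 0$ with $m = i-p-q \geq 1$ and all partitions of $\{0, \dots, p+q\}$ into $V = \{v_1 < \cdots < v_p\}$ and $W = \{w_1 < \cdots < w_{q+1}\}$.
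\end{definition}

\begin{theorem} \label{thm: main}
For every $i \geq 0$, each of the following chains defines a Cartan $i$-coboundary:
\begin{enumerate}[\rm (1)]
\item $Z_i$,
\item $(H_1 + H_2)(\tx_i)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the main theorem}

Part (1) needs only the following lemma.

\begin{lemma} \label{lem: telescope}
Let $y \in \F[\Sigma_4]$ satisfy $y^2 = 0$ and $\varepsilon(y) = 0$. Let $h_0, h_1, \ldots \in K$ satisfy $t h_k = h_{k+1} y$ for all $k$. Then
\begin{equation*}
P = \tau \sum_{j+k=i} \big[\, u^{(j)} \,\big|\, \tau h_k \,\big|\, y^{(k)} \,\big]
\qquad \text{satisfies} \qquad
(\partial P)(\omega) = \big( \tau [u^{(i)}] + [y^{(i)}] \big)(\omega).
\end{equation*}
\end{lemma}

\begin{proof}
We apply \eqref{eq: bar} to each summand. Since $u^2 = y^2 = 0$, only the inner faces involving the entry $\tau h_k$ survive. They add up to
\begin{equation*}
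\tau \sum_{j+k=i-1} \big[\, u^{(j)} \,\big|\, u \tau h_k + \tau h_{k+1} y \,\big|\, y^{(k)} \,\big],
\end{equation*}
which is $0$ because $u\tau h_k = \tau t h_k = \tau h_{k+1} y$.

The last face is $0$ for $k > 0$, and it is $\tau [u^{(i)}]$ for $k = 0$. For $j > 0$ the first face is a left multiple of a bracket by $\tau u = t\tau$, so it vanishes on $\omega$. For $j = 0$ it is $h_i [y^{(i)}]$, which agrees with $[y^{(i)}]$ on $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}\,(1)]
By \eqref{eq: key} we have $t b^k = b^{k+1} s$. Apply Lemma \ref{lem: telescope} with $y = s$ and $h_k = b^k$, and then Lemma \ref{lem: two sides}.
\end{proof}

For part (2) we first translate the definitions of $H_1$ and $H_2$ into bar notation. (For the Shih homotopy on general bar constructions, compare \cite[Appendix A]{HR11}.) Write $\bar a = e + a$ and $\bar b = e + b$.

\begin{lemma} \label{lem: translation}
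For every $i \geq 0$,
\begin{equation*}
H_1(\tx_i) = \tau \sum_{j+k=i} \big[\, u^{(j)} \,\big|\, \tau \,\big|\, t^{(k)} \,\big]
\qquad \text{and} \qquad
H_2(\tx_i) = \sum_{j+k+l=i-1} \big[\, t^{(j)} \,\big|\, \bar b \,\big|\, s^{(k)} \,\big|\, \bar a \,\big|\, s^{(l)} \,\big].
\end{equation*}
\end{lemma}

\begin{proof}
Let $\sigma_\ell = (12)^\ell$. We read off successive quotients of vertices. The $j$-th summand of $H_1(\tx_i)$ starts at $\tau$, and $\tau f \sigma_j = (ab)^j \tau$. Its quotients are therefore $j$ copies of $(13)(24)$, then $\tau$, then $i-j$ copies of $ab$.

In a summand of \eqref{eq: Shih}, the operators $\mathsf d_\ell$ and $\mathsf s_{m-1}$ turn the two copies of $\tx_i$ into
\begin{equation*}
(\sigma_0, \dots, \sigma_{m-1},\, \sigma_{m-1}, \dots, \sigma_{m+q})
\qquad \text{and} \qquad
(\sigma_0, \dots, \sigma_{m-1},\, \sigma_{m+q}, \dots, \sigma_i).
\end{equation*}
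The other degeneracies leave positions $0, \dots, m$ unchanged. They make the first factor pause from position $m+\ell$ to $m+\ell+1$ when $\ell \in V$, and the second when $\ell \in W$. The summand is thus
\begin{equation*}
\big[\, (ab)^{(m-1)} \,\big|\, b^{q+1} \,\big|\, g_0 \,\big| \cdots \big|\, g_{p+q} \,\big],
\qquad
g_\ell = \begin{cases} b & \ell \in V, \\ a & \ell \in W. \end{cases}
\end{equation*}
Every word $g_0 \cdots g_{p+q}$ in $a$ and $b$ that contains $a$ and has length at most $i$ occurs once, and $q+1$ is its number of letters $a$. Now $[\cdots | b^{q+1} | \cdots] = (q+1) [\cdots | b | \cdots]$, both sides being $0$ when $q+1$ is even. So we may replace the entry $b^{q+1}$ by $b$ and sum instead over words with one marked letter $a$. The $k$ letters before the mark and the $l$ letters after it are arbitrary, which gives the stated sum.
\end{proof}

\begin{lemma} \label{lem: boundary of H2}
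For every $i \geq 0$ we have $\big( \partial (H_2(\tx_i)) \big)(\omega) = \big( [t^{(i)}] + [s^{(i)}] \big)(\omega)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq: bar} to the sum in Lemma \ref{lem: translation}. Each entry $y$ satisfies $\omega y = 0$ and $\varepsilon(y) = 0$, so only inner faces contribute. The products of adjacent entries are $t^2 = s^2 = 0$ and
\begin{equation*}
t \bar b \,=\, \bar b s \,=\, s \bar a \,=\, \bar a s \,=\, \bar b \bar a \,=\, t + s.
\end{equation*}
The face $t \bar b$ of the summand $(j+1,k,l)$ cancels the face $\bar b s$ of $(j,k+1,l)$. The face $s \bar a$ of $(j,k+1,l)$ cancels the face $\bar a s$ of $(j,k,l+1)$. There remain the faces $\bar b \bar a$ of the summands with $k = 0$, and these telescope:
\begin{equation*}
\sum_{j+l=i-1} \big[\, t^{(j)} \,\big|\, t + s \,\big|\, s^{(l)} \,\big] = [t^{(i)}] + [s^{(i)}]. \qedhere
\end{equation*}
\end{proof}

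\begin{proof}[Proof of Theorem \ref{thm: main}\,(2)]
By Lemma \ref{lem: translation}, the chain $H_1(\tx_i)$ is the chain $P$ of Lemma \ref{lem: telescope} for $y = t$ and $h_k = e$. Its boundary therefore agrees on $\omega$ with $\tau [u^{(i)}] + [t^{(i)}]$. Add Lemma \ref{lem: boundary of H2} and apply Lemma \ref{lem: two sides}.
\end{proof}

\begin{remark}
Once the brackets are expanded, $Z_i$ has $2^{i+1}-1$ simplices and $(H_1+H_2)(\tx_i)$ has $2^i + i$. We have shortened the formula and its verification, but not the expanded sum.
\end{remark}

\section{Normalized cochains}

Let $N^*(X)$ be the normalized mod $2$ cochains of a simplicial set $X$, for instance the singular simplicial set of a space. We regard it as a chain complex in non-positive degrees. Berger and Fresse \cite{BF04} constructed operad morphisms
\begin{equation*}
\E \xrightarrow{\ TR\ } Sur \longrightarrow \mathrm{End}(N^*(X)),
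\end{equation*}
natural in $X$ and given by finite formulae, under which $\tx_i$ acts as Steenrod's cup-$i$ product. Here $Sur$ is the Surjection operad of \cite{MS03} and \cite{BF04}, and $TR$ is the Table Reduction morphism.

By Theorem \ref{thm: main}, for cocycles $\alpha \in N^m(X)$ and $\beta \in N^n(X)$ the cochain
\begin{equation*}
\zeta_i(\alpha,\beta) = TR(Z_i)(\alpha \otimes \alpha \otimes \beta \otimes \beta)
\end{equation*}
is natural, effectively computable, and satisfies $\delta \zeta_i(\alpha,\beta) = C_i(\alpha,\beta)$. The same holds with $(H_1+H_2)(\tx_i)$ in place of $Z_i$. Since $Sq^{m-j}[\alpha] = [\alpha \cp_j \alpha]$, passing to cohomology gives the Cartan formula
\begin{equation*}
Sq^{m+n-i} \big( [\alpha][\beta] \big) = \sum_{j+k=i} Sq^{m-j}[\alpha] \; Sq^{n-k}[\beta].
\end{equation*}

\appendix

\section{Explicit examples}

We list $Z_i$ and its image in $Sur(4)$ for $i = 0, 1, 2$. In a surjection, the values $1, 2$ refer to the two copies of $\alpha$ and the values $3, 4$ to the two copies of $\beta$.

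\begin{example}
For $i = 0$ we have $Z_0 = \tau[\tau] = (\tau, e)$ and $TR(Z_0) = (1,3,2,3,4)$. Hence
\begin{equation*}
\zeta_0(\alpha,\beta) = \alpha \cp_0 (\beta \cp_1 \alpha) \cp_0 \beta.
\end{equation*}
\end{example}

\begin{example}
For $i = 1$ we have
\begin{equation*}
Z_1 = \tau[\tau b \,|\, s] + \tau[u \,|\, \tau] = (\tau, b, ab) + (\tau, b, e) + (\tau, ab\tau, ab).
\end{equation*}
The inner faces $\tau[\tau b s]$ and $\tau[u\tau]$ both equal $\tau[\tau t]$, so they cancel. Table Reduction gives
\begin{equation*}
TR(Z_1) = (1,3,2,4,3,4) + (1,2,4,1,4,3).
\end{equation*}
\end{example}

\begin{example}
For $i = 2$ we have
\begin{equation*}
Z_2 = \tau[\tau \,|\, s \,|\, s] + \tau[u \,|\, \tau b \,|\, s] + \tau[u \,|\, u \,|\, \tau]
\end{equation*}
and
\begin{equation*}
\begin{split}
TR(Z_2) = {} & (1,3,2,3,4,3,4) + (1,2,4,1,3,4,3) + (1,3,2,4,3,4,3) \\
& + (1,2,1,3,2,3,4) + (1,3,2,3,2,3,4).
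\end{split}
\end{equation*}
In this degree Lemma \ref{lem: translation} reads $H_2(\tx_2) = [ab|b|a] + [b|b|a] + [b|a|b]$. These are the three non-degenerate simplices of $H_2(\tx_2)$ listed in the appendix of \cite{MM20}.
\end{example}

\end{document}
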